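\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Hcal{{\mathcal H}}
\newcommand\DT{\operatorname{DT}}
\newcommand\supp{\operatorname{supp}}
\newcommand\eps{\epsilon}

\begin{document}

\title[Non-spectral DT-operators]{Non-spectral DT-operators via Cauchy's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykema and Krishnaswamy-Usha proved that a DT-operator is not spectral, in Dunford's sense,
if its Brown measure is radially symmetric and satisfies a concentration condition.
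We give a short proof, by applying Cauchy's estimate to a Riesz idempotent of $D+\zeta T$
as a function of $\zeta$.
The proof needs neither symmetry nor concentration: it applies whenever the Brown measure
is not purely atomic.
\end{abstract}

\maketitle

\section{Introduction}

Dykema and Krishnaswamy-Usha showed in~\cite{DKU21} that if an element of a finite von Neumann
algebra is spectral in the sense of Dunford~\cite{D54}, then the angles between its complementary
Haagerup--Schultz subspaces~\cite{HS09} are bounded away from zero.
They went on to show that this property fails for three families of the DT-operators $D+cT$
of Dykema and Haagerup~\cite{DH04}: the circular free Poisson operators~\cite{DKU21},
those whose Brown measures are radially symmetric and sufficiently concentrated near a
circle~\cite{DKU23}, and certain ones whose Brown measures have atoms~\cite{DKUII}.

Here we give a short proof of the main theorem of~\cite{DKU23} (see Corollary~\ref{cor:radial}),
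which covers every Brown measure that is not purely atomic (Theorem~\ref{thm:main}).
As in~\cite{DKU23}, we open a gap in the spectrum by restricting to an invariant subspace, and we
use freeness to compute a $2$-norm.
The difference is that we let the coefficient of $T$ be a complex variable $\zeta$.
The distribution of $D+\zeta T$ depends only on $|\zeta|$, so a lower bound on angles gives an
upper bound for the Riesz idempotent of the gap on the whole circle $|\zeta|=c$.
Cauchy's estimate then bounds its derivative at $\zeta=0$, where the operator is normal and the
derivative is easy to handle.
This one step, a standard device of analytic perturbation theory~\cite{K76}, replaces the free
block matrix model, the estimates for algebra-valued circular operators and the series expansions
of~\cite{DKU23}.

Section~\ref{sec:prelim} recalls the basic definitions, and Section~\ref{sec:angles} relates angles
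to Riesz idempotents.
Section~\ref{sec:DT} lists the facts we need from~\cite{DH04}.
The angle estimate and its consequences are in Section~\ref{sec:nonspec}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral operators}

A bounded operator $S$ on a Hilbert space $\Hcal$ is {\em spectral} if there is a uniformly bounded,
strongly countably additive, multiplicative map $E$ from the Borel subsets of $\Cpx$ to idempotents
commuting with $S$, such that $E(\Cpx)=1$ and the restriction of $S$ to $E(B)\Hcal$ has spectrum
in $\overline B$ for every $B$.

\subsection{Haagerup--Schultz projections}

Let $\Mcal\subseteq B(\Hcal)$ be a von Neumann algebra with a faithful normal tracial state $\tau$,
and put $\|x\|_2=\tau(x^*x)^{1/2}$.
The Brown measure~\cite{B83} of $S\in\Mcal$ is a probability measure $\mu_S$ supported in the
spectrum of $S$.
A projection $e\in\Mcal$ is {\em $S$-invariant} if $Se=eSe$; the spectrum and Brown measure of $Se$
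are then taken in $e\Mcal e$.

\begin{thm}[\cite{HS09}; see also \cite{DKU21}, \S2.2]\label{thm:HS}
Let $S\in\Mcal$ and let $B\subseteq\Cpx$ be a Borel set.
Among the $S$-invariant projections $e\in\Mcal$ such that $e=0$ or the Brown measure of $Se$ is
concentrated in $B$, there is a largest one, $P(S,B)$.
It has trace $\mu_S(B)$ and is hyperinvariant, so it lies in the von Neumann algebra generated by $S$.
\end{thm}

\section{Angles and Riesz idempotents}\label{sec:angles}

The angle $\alpha(P,Q)\in[0,\pi/2]$ between the ranges of nonzero projections $P$ and $Q$ is given by
$\cos\alpha(P,Q)=\|PQ\|$.
For $\xi\in P\Hcal$ and $\eta\in Q\Hcal$ we have
\begin{equation}\label{eq:sin}
\|\xi+\eta\|\ge\|(1-Q)\xi\|\ge\|\xi\|\sin\alpha(P,Q).
\end{equation}

\begin{defi}[\cite{DKU21,DKU23}]
For $S\in\Mcal$, let
\[
\alpha(S)=\inf\big\{\alpha\big(P(S,B),P(S,B^c)\big): B\text{ Borel},\ 0<\mu_S(B)<1\big\},
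\]
with $\alpha(S)=\pi/2$ if there is no such $B$.
The operator $S$ has the {\em uniformly non-zero angle} (UNZA) property if $\alpha(S)>0$.
\end{defi}

By Theorem~\ref{thm:HS}, $\alpha(S)$ can be computed in the von Neumann algebra generated by $S$.
It therefore depends only on the $*$-moments of $S$.
Also, $\alpha(S-z)=\alpha(S)$ for $z\in\Cpx$.

\begin{thm}[\cite{DKU21}, Corollary 4.9]\label{thm:spectral}
Every spectral operator in $\Mcal$ has the UNZA property.
\end{thm}

The next observation is implicit in Lemma~4.1 and Theorem~4.2 of~\cite{DKU21}.

\begin{lemma}\label{lem:riesz}
Let $e$ be a nonzero $S$-invariant projection, and suppose the spectrum of $Se$ misses the circle
$|w|=\rho$.
Then the Riesz idempotent
\[
F=\frac1{2\pi i}\oint_{|w|=\rho}(we-Se)^{-1}\,dw\in e\Mcal e
\]
satisfies $\|F\|\sin\alpha(S)\le1$.
\end{lemma}

\begin{proof}
We may assume $F\ne0$ and $F\ne e$.
Let $B=\{|w|<\rho\}$.
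The range projections of $F$ and $e-F$ are $S$-invariant, and the corresponding restrictions of $S$
have their spectra, hence their Brown measures, in $B$ and $B^c$.
By Theorem~\ref{thm:HS}, these projections lie under $P(S,B)$ and $P(S,B^c)$; in particular,
$0<\mu_S(B)<1$.
For $\xi\in e\Hcal$, \eqref{eq:sin} now gives
$\|\xi\|=\|F\xi+(e-F)\xi\|\ge\|F\xi\|\sin\alpha(S)$.
\end{proof}

\section{DT-operators}\label{sec:DT}

Let $\mu$ be a compactly supported Borel probability measure on $\Cpx$ and let $c>0$.
Let $D_n$ be an $n\times n$ diagonal matrix with i.i.d.\ diagonal entries of law $\mu$.
Let $T_n$ be an independent strictly upper triangular matrix, with i.i.d.\ centered complex Gaussian
entries of variance $1/n$ above the diagonal.
An element of $(\Mcal,\tau)$ is a {\em $\DT(\mu,c)$-operator} if its $*$-moments are the limits of
the expected normalized $*$-moments of $D_n+cT_n$.

We use the standard realization of these operators.
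Take $\Mcal$ to contain a copy $\lambda(L^\infty[0,1])$ of $L^\infty[0,1]$, on which $\tau$ is the
Lebesgue integral, and a semicircular element $X$ that is free from it, with $\tau(X)=0$ and
$\tau(X^2)=1$.
Write $e_t=\lambda(1_{[0,t]})$.

\begin{thm}[\cite{DH04}, \S4 and Theorem 5.2]\label{thm:DH}
There is $T\in\Mcal$ with the following properties.
\begin{enumerate}[(i)]
\item $Te_t=e_tTe_t$ and $e_tT(1-e_t)=e_tX(1-e_t)$ for all $t\in[0,1]$.
\item If $f\in L^\infty[0,1]$ has distribution $\mu$ and $c>0$, then $\lambda(f)+cT$ is a
$\DT(\mu,c)$-operator, and its spectrum is $\supp\mu$.
\end{enumerate}
\end{thm}

Let $|\omega|=1$.
By (ii), $\lambda(f)+\omega cT=\omega\big(\lambda(\bar\omega f)+cT\big)$ has the limiting
$*$-moments of $\omega(\bar\omega D_n+cT_n)=D_n+\omega cT_n$, and $\omega T_n$ has the same law
as $T_n$.
Thus, for $\zeta\in\Cpx\setminus\{0\}$,
\begin{equation}\label{eq:rot}
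\lambda(f)+\zeta T\ \text{ is a $\DT(\mu,|\zeta|)$-operator, with spectrum }\supp\mu.
\end{equation}
The assertion about the spectrum holds for $\zeta=0$ as well.

\section{Non-spectral DT-operators}\label{sec:nonspec}

We control the angles of a DT-operator by the potential
\[
U_\mu(z)=\int_{\Cpx\setminus\{z\}}\frac{d\mu(w)}{|w-z|^2}\in[0,\infty].
\]

\begin{prop}\label{prop:key}
Let $Z$ be a $\DT(\mu,c)$-operator with $\alpha(Z)>0$.
Then
\[
U_\mu(z)\le\frac1{c^2\sin^2\alpha(Z)}\qquad\text{for every }z\in\supp\mu.
\]
\end{prop}

\begin{proof}
After a translation, $z=0$.
Fix $0<\eps<\rho<r$ and put
\[
K=\{|w|\le\eps\},\qquad L=\{|w|\ge r\},\qquad s=\mu(K)>0,\qquad t=\mu(K\cup L).
\]
Choose $f\in L^\infty[0,1]$ with distribution $\mu$ that maps $[0,s]$ into $K$ and $(s,t]$ into $L$.
Let
\[
D=\lambda(f),\qquad Z_\zeta=D+\zeta T,\qquad p=e_s,\qquad e=e_t,\qquad q=e-p.
\]

The projection $e$ is $Z_\zeta$-invariant, and $Z_\zeta e=(De+\zeta T)e$.
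By~\eqref{eq:rot}, applied to $f1_{[0,t]}$, the spectrum of $De+\zeta T$ lies in $K\cup L$.
Hence, for $|w|=\rho$, the operator $we-Z_\zeta e$ is bounded below on $e\Hcal$, and so is
invertible in the finite algebra $e\Mcal e$.
Therefore
\[
F(\zeta)=\frac1{2\pi i}\oint_{|w|=\rho}(we-Z_\zeta e)^{-1}\,dw
\]
is an entire function of $\zeta$ with values in $e\Mcal e$, and $F(0)=p$.
When $|\zeta|=c$, we have $\alpha(Z_\zeta)=\alpha(Z)$ by~\eqref{eq:rot}, so
$\|F(\zeta)\|\le1/\sin\alpha(Z)$ by Lemma~\ref{lem:riesz}.
By Cauchy's estimate, $W=F'(0)$ satisfies
\begin{equation}\label{eq:cauchy}
\|W\|\le\frac1{c\sin\alpha(Z)}.
\end{equation}

Differentiating $Z_\zeta F(\zeta)=F(\zeta)Z_\zeta e$ at $\zeta=0$ and using
Theorem~\ref{thm:DH}(i), we get
\[
DW-WD=pTe-Tp=pTq=pXq.
\]
Let $b$ be the inverse of $Dq$ in $q\Mcal q$.
Multiplying on the left by $p$ and on the right by $b$ gives $pXb=pDWb-pWq$.
Since $\|pD\|\le\eps$ and $\|b\|\le1/r$, it follows that
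\[
\|pXb\|_2\le(1+\eps/r)\,\|W\|\,\|p\|_2.
\]
On the other hand, $p$ and $b$ lie in $\lambda(L^\infty[0,1])$, which is free from $X$, so
\[
\|pXb\|_2^2=\tau(XpXbb^*)=\tau(p)\tau(bb^*)=\|p\|_2^2\int_L\frac{d\mu(w)}{|w|^2}.
\]
Cancelling $\|p\|_2^2=s>0$ and using~\eqref{eq:cauchy}, we obtain
\[
\int_{|w|\ge r}\frac{d\mu(w)}{|w|^2}\le\frac{(1+\eps/r)^2}{c^2\sin^2\alpha(Z)}.
\]
Let $\eps\to0$ and then $r\to0$.
\end{proof}

It remains to find a point where $U_\mu$ is infinite.
That such a point exists for a nonatomic planar measure is classical
(compare~\cite[Chapter~8]{M95}); we include the argument.

\begin{thm}\label{thm:main}
Let $Z$ be a $\DT(\mu,c)$-operator, where $c>0$ and $\mu$ is not purely atomic.
Then $\alpha(Z)=0$, and $Z$ is not spectral.
\end{thm}

\begin{proof}
Let $\nu\ne0$ be the nonatomic part of $\mu$, and let $Q_0$ be a closed square, of diameter $d$,
that contains $\supp\mu$.
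Given $Q_n$, let $Q_{n+1}$ be one of its four closed quarters with $\nu(Q_{n+1})\ge\nu(Q_n)/4$.
The squares $Q_n$ shrink to a point $z\in\supp\mu$.
Since $\nu(\{z\})=0$,
\[
\int_{Q_n\setminus\{z\}}\frac{d\mu(w)}{|w-z|^2}\ge\frac{4^{-n}\nu(Q_0)}{(2^{-n}d)^2}
=\frac{\nu(Q_0)}{d^2}>0
\]
for all $n$.
If $U_\mu(z)$ were finite, these integrals would tend to $0$ by dominated convergence.
So $U_\mu(z)=\infty$.
Proposition~\ref{prop:key} forces $\alpha(Z)=0$, and $Z$ is not spectral by
Theorem~\ref{thm:spectral}.
\end{proof}

The second assertion below is the main theorem of~\cite{DKU23} (Theorem~6.3 there).
We write $A(r,s)=\{w:r\le|w|\le s\}$.

\begin{cor}\label{cor:radial}
Let $Z$ be a $\DT(\mu,c)$-operator, where $c>0$ and $\mu$ is radially symmetric.
If $\mu\ne\delta_0$, then $Z$ does not have the UNZA property and is not spectral.
In particular, this is the case if, for some $x_0\ge0$,
\[
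\lim_{\delta\to0^+}\frac{\mu\big(A(x_0-\delta,x_0+\delta)\setminus A(x_0,x_0)\big)}{\delta}=\infty.
\]
\end{cor}

\begin{proof}
A radially symmetric probability measure has no atom other than possibly $0$.
So if $\mu\ne\delta_0$, then Theorem~\ref{thm:main} applies.
The displayed condition excludes $\mu=\delta_0$, for which the numerator vanishes for all small
$\delta$.
\end{proof}

\begin{example}
The circular free Poisson operators, including Voiculescu's circular operator, are DT-operators whose
measures are uniform on annuli or discs~\cite{DH04}.
They do not satisfy the concentration condition, and were treated in~\cite{DKU21} by a different
method.
Their non-spectrality is also a case of Corollary~\ref{cor:radial}.
\end{example}

\begin{example}
Suppose $\mu$ has an atom of mass $t$ at $a$, and gives mass $m>0$ to the punctured disc
$\{0<|w-a|\le d\}$.
Then $U_\mu(a)\ge m/d^2$, while $U_\mu(z)\ge t/d^2$ at each point $z$ of $\supp\mu$ in that
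punctured disc.
Proposition~\ref{prop:key} gives
\[
\sin^2\alpha(Z)\le\frac{2d^2}{c^2(m+t)}.
\]
This recovers the non-spectrality assertions of Theorems~2.2 and~2.3 of~\cite{DKUII}.
\end{example}

\begin{rem}
The potential $U_\mu$ has a finite-dimensional counterpart, due to Chalker and Mehlig~\cite{CM98}
(see also~\cite{BD20}).
Given distinct diagonal entries $z_1,\dots,z_n$, the Riesz idempotent of $D_n+cT_n$ at $z_1$ has
expected squared norm $\prod_{k\ge2}\big(1+c^2n^{-1}|z_k-z_1|^{-2}\big)$.
The coefficient of $c^2$ is the potential at $z_1$ of the empirical eigenvalue measure.

It is asked in~\cite{DKUII} whether every DT-operator with infinite spectrum is non-spectral.
By the results above, a counterexample must have $\mu$ purely atomic and $U_\mu$ bounded on
$\supp\mu$.
We do not decide that remaining case here.
\end{rem}

\end{document}
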